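# Gluing framed flat PGL(2) connections is symplectic reduction: a proof by Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimofte and van der Veen proved that gluing 3-manifolds along ideal triangles acts on framed flat PGL(2,ℂ) connections on the boundary as a $K_2$ symplectic reduction of a finite quotient. We give a short, self-contained proof. The symplectic form is an integral of scalar 1-forms over the small boundary, so gluing preserves it. The fibres of the gluing map are found by solving three equations in each triangle. This also gives an explicit finite group of exponent 2, improving the earlier bound of 4.

## 1. Introduction

Let $M$ be an oriented 3-manifold whose boundary $C$ is divided into a *big* part, tiled by truncated ideal triangles, and a *small* part $S$. Glue some of the triangles in pairs to obtain $M'$. Assume that both small boundaries consist of discs, annuli, tori and spheres. Let $\mathcal P$ and $\mathcal P'$ be the spaces of generic framed flat PGL(2,ℂ) connections on the two boundaries.

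The main theorem of Dimofte and van der Veen [DV, Theorem 1] says that, on suitable open sets, gluing induces an isomorphism
$$(\mathcal P/Z)/\!/(\mathbb C^*)^{d}\;\cong\;\mathcal P'$$
compatible with the Atiyah–Bott forms and their lifts to $K_2\otimes\mathbb Q$. The moment maps are the holonomies around the new interior edges, and $Z$ is a finite group of exponent dividing 4.

**Previous work.** For tetrahedra with all faces glued, the symplectic relations are due to Neumann and Zagier [NZ], and their integral refinement to Neumann [N]. There are later proofs by Choi [Ch] and by Mathews and Purcell [MP], and Luo [L] gives a short account of the edge relations. Higher rank versions appear in [BFG, GZ]. The case of partial gluing was conjectured in [DGV], and Guilloux [G] obtained the identity of 2-forms for complexes of tetrahedra with boundary.

The only proof we know of the full statement is that of [DV]. It uses branched double covers of three surfaces, their odd homology twisted by the unit tangent bundle, and sequences that are exact up to 2-torsion. It then matches the intersection form with Poisson brackets quoted from the literature.

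**What is new.**

1. The proof needs none of this machinery, and no case analysis of tetrahedra. It uses only textbook facts such as Stokes' theorem and Poincaré–Lefschetz duality. The coordinates and the Atiyah–Bott form are derived here as well.
2. The group $Z$ is canonical and has exponent 2: it consists of one sign for each glued pair of triangles.

Sections 2 and 3 prove the reduction theorem in coordinates, and Section 4 identifies the coordinates with connections. Section 5 deduces the theorem of [DV] and settles two details in its statement, the open conditions and the connected components. Theorem 2 of [DV] concerns the double cover itself and is not reproved.

**Credit.** The path coordinates and the description of the glued surface come from [DV], building on [FG]. Formulas for the symplectic form as a sum over vertices appear in [BK, C]. A cancellation between the two ends of an edge occurs in the "zipping lemma" of [BK]. The equations of Lemma 1 are familiar from Penner's $h$-lengths [P] and from the rank computation in [L].

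## 2. The phase space

Only the closed oriented surface $C$, possibly disconnected, plays a role. In Sections 2 and 3 the topology of $S$ is arbitrary.

Thicken each edge $e$ of the big boundary to a rectangular *band*. The big boundary is then a union of bands and disjoint hexagonal *faces*. The edges of a face are alternately *corners*, which lie in $\partial S$, and *sides*, which are attached to bands.

A band $e$ has two sides and two *arcs* $p_e,\bar p_e\subset\partial S$. Orient the arcs as the boundary of $S$. Sliding along the band gives an orientation-reversing involution $\tau$ that exchanges them.

Let $V$ be the union of the corners. A class $x\in H^1(S,V;\mathbb C^*)$ is the same as a flat line bundle $\ell$ on $S$ with a nonzero vector $v_s$ at each corner $s$, up to isomorphism. Its value on a path $p$ from $s_0$ to $s_1$ is given by
$$v_{s_1}=x_p\cdot(\text{transport of }v_{s_0}\text{ along }p).$$
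Rescaling each $v_s$ by $\lambda_s$ multiplies $x$ by the coboundary $\delta\lambda:p\mapsto\lambda_{s_1}/\lambda_{s_0}$. Put
$$L=H_1(S,V;\mathbb Z)/\langle p_e-\bar p_e\rangle,\qquad T=\operatorname{Hom}(L,\mathbb C^*),\qquad \mathfrak t=\operatorname{Hom}(L,\mathbb C).$$
Thus $T$ is an algebraic group with Lie algebra $\mathfrak t$. On $T$ we write $x_e=x_{p_e}=x_{\bar p_e}$.

**Lemma 1.** *Put $t_1,t_2,t_3\in\mathbb C^*$ on the sides of a face. Require the product of $\lambda$ over the two corners adjacent to side $i$ to be $t_i^2$, for each $i$. The solutions are exactly*
$$\lambda_s=\epsilon\,t_it_j/t_k,\tag{1}$$
*where $i,j$ are the sides adjacent to $s$, the side $k$ is opposite to $s$, and $\epsilon=\pm1$ is one sign for the whole face. The additive problem, with sums $2n_i$, has the unique solution*
$$\lambda_s=n_i+n_j-n_k.\tag{2}$$

*Proof.* These are solutions. The ratio of two solutions has all pairwise products equal to 1, so it is $\pm(1,1,1)$. The additive case is the same. ∎

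We use piecewise smooth complex differential forms, whose pull-backs agree along the edges between pieces. Call a closed 1-form $a$ on $S$ *admissible* if its pull-back to $\partial S$ vanishes on the corners and satisfies $\tau^*a=-a$ on the arcs. Its periods define an element of $\mathfrak t$.

Every element of $\mathfrak t$ arises in this way. Triangulate $S$ so that the corners and arcs are edges and $\tau$ is affine. Represent the class by a cocycle vanishing on $V$, and take on each triangle the constant 1-form with these edge integrals. We call this a *linear representative*.

For admissible $a$ and $b$, define
$$\omega(a,b)=\frac12\int_S a\wedge b .$$

**Lemma 2.** *This is a well-defined, rational, nondegenerate skew form on $\mathfrak t$. For any numbers $n_e$ on the bands, the additive coboundary $\delta\lambda$ given by (2) lies in $\mathfrak t$, and*
$$\omega(\delta\lambda,b)=\sum_e n_e\,b(p_e).\tag{3}$$

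*Proof.* For any $\lambda$, the number $\delta\lambda(p_e-\bar p_e)$ is the difference between the corner sums at the two sides of $e$. For (2) both sums are $2n_e$, so $\delta\lambda\in\mathfrak t$.

Any admissible representative of $\delta\lambda$ has the form $dh$, with $h=\lambda_s$ on each corner $s$. By admissibility $h+h\circ\tau$ is constant on $p_e$, and its value at an endpoint is $2n_e$. Since $\tau$ reverses orientation and $\tau^*b=-b$, Stokes' theorem gives
$$\int_S dh\wedge b=\int_{\partial S}hb=\sum_e\int_{p_e}(h+h\circ\tau)\,b=\sum_e2n_e\,b(p_e).$$
This proves (3). The case $n=0$ shows that $\omega$ is independent of representatives.

For linear representatives, a triangle contributes $\frac12(a_1b_2-a_2b_1)$ to the integral, where $a_i,b_i$ are the values on two consecutive edges. Hence $\omega$ is rational.

Suppose $\omega(\cdot,b)=0$. By (3), $b(p_e)=0$ for all $e$, so a linear representative of $b$ vanishes on $\partial S$. Every class in $H^1(S;\mathbb C)$ lifts to $H^1(S,V;\mathbb C)$. The lift can be moved into $\mathfrak t$ by adding a coboundary, because Lemma 1 lets us prescribe all corner sums. So $b$ pairs to zero with all of $H^1(S;\mathbb C)$. By Poincaré–Lefschetz duality it is zero in $H^1(S,\partial S;\mathbb C)$, hence in $\mathfrak t$. ∎

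So $\omega$ is a translation-invariant holomorphic symplectic form on $T$. Equation (3) says that $\delta\lambda$ is the Hamiltonian vector field of $\sum n_e\log x_e$.

Being rational, $\omega$ is an element of $\Lambda^2L\otimes\mathbb Q$. Its image under $p\wedge q\mapsto\{x_p,x_q\}$ is the *$K_2$ form* $\hat\omega$. It lies in $K_2\otimes\mathbb Q$ of the function field of each component of $T$.

## 3. The reduction theorem

Pair some of the faces by orientation-reversing maps $\phi$ that take corners to corners. Remove the interiors of these faces and identify their boundaries by $\phi$. The result is an oriented surface, in which the bands join side to side into *strings* of two kinds.

- An *open string* runs between two sides of unglued faces.
- A *tube* closes up into an annulus. It surrounds a new interior edge of $M'$.

The boundary $C'$ of $M'$ is obtained by replacing each tube with two discs, its *caps*. Its faces are the unglued faces and its bands are the open strings. Its small part $S'$ is $S/\phi$ together with the caps. Primes denote the objects attached to $C'$.

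Given $x=(\ell,v)\in T$, glue $\ell$ over paired corners by the rule
$$v_{\phi s}=-v_s.\tag{4}$$
This gives a flat line bundle on $S/\phi$. Its value around either boundary circle of a tube $E$ is
$$m_E=\prod_{e\subset E}(-x_e).$$

Let $N\subset T$ be the locus where all $m_E=1$. On $N$ the bundle extends over the caps, and with the remaining vectors it defines a class $x'=g(x)$. If a path $p$ crosses glued corners $j$ times and is cut by them into pieces $p_i$, then
$$x'_p=(-1)^j\prod_i x_{p_i}.\tag{5}$$
The two arcs of an open string receive the same value, so we obtain a map $g:N\to T'$.

Put
$$Z=\{\pm1\}^{\text{glued pairs}},\qquad A=(\mathbb C^*)^{\text{tubes}}.$$
Given $(\epsilon,t)\in Z\times A$, give each band in a tube $E$ the weight $t_E$, and all other bands the weight 1. Give each glued face the sign of its pair, and all other faces the sign $+1$. Define $\lambda$ by (1). The corner products at the two sides of a band agree, so $\delta\lambda\in T$. We let $(\epsilon,t)$ act on $T$ by multiplication by $\delta\lambda$. Note that
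$$\lambda_{\phi s}=\lambda_s\ \text{ at glued corners},\qquad \lambda_s=1\ \text{ at unglued corners}.\tag{6}$$

**Theorem.**

(a) *The action preserves every $m_E$. The forms $\omega$ and $\hat\omega$ are $Z$-invariant, and the action of $A$ is Hamiltonian with multiplicative moment map $(m_E)$.*

(b) *The map $g$ is surjective and induces an isomorphism $N/(Z\times A)\cong T'$.*

(c) *We have $g^*\omega'=\omega|_N$ and $g^*\hat\omega'=\hat\omega|_N$.*

*Thus $T'=(T/Z)/\!/A$ is a holomorphic and $K_2$ symplectic reduction.*

*Proof of (a).* By (6), the factors of $\delta\lambda$ cancel around a tube, so $m_E$ is invariant. The group $Z$ changes coordinates only by signs. These affect neither $\omega$ nor $\hat\omega$, since symbols $\{-1,\cdot\}$ are torsion. Finally, (2) is the derivative of (1). So (3) says that the $E$-th factor of $A$ has Hamiltonian $\log m_E$.

*Proof of (b).* Fix $x'=(\ell',v')\in T'$ and pull $\ell'$ back to $S$. Keep the vectors $v'$ at unglued corners, and choose any vectors satisfying (4) at glued corners. This gives a class $y\in H^1(S,V;\mathbb C^*)$. All other choices are $y\cdot\delta\lambda$ with $\lambda$ satisfying (6). The fibre $g^{-1}(x')$ consists of those choices that lie in $T$.

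Consider a string of bands $e_1,\dots,e_r$ with successive sides $\sigma_0,\dots,\sigma_r$, where glued sides are identified. For a tube, $\sigma_r=\sigma_0$. Name the arcs of $e_i$ so that $p_i$ runs from $\sigma_{i-1}$ to $\sigma_i$ and $\bar p_i$ runs back. Let $\nu_i$ be the product of $\lambda$ over the two corners adjacent to $\sigma_i$. Then $y\cdot\delta\lambda$ takes equal values on $p_i$ and $\bar p_i$ exactly when
$$\nu_i/\nu_{i-1}=y_{\bar p_i}/y_{p_i}.\tag{7}$$

The right-hand sides of (7) have product 1. Indeed, for an open string $E$, both $\prod y_{p_i}$ and $\prod y_{\bar p_i}$ equal $(-1)^{r-1}x'_E$. For a tube both equal $(-1)^r$, because $\ell'$ extends over the caps.

Hence on an open string (7) has a unique solution with $\nu_0=\nu_r=1$, as (6) requires. On a tube it has a solution that is unique up to one common factor, which we write as $t_E^2$.

Each side belongs to exactly one string. Now apply Lemma 1 to each glued pair of faces. It shows that a suitable $\lambda$ exists, and that it is unique up to the rescalings (1). So the fibre is exactly one orbit of $Z\times A$.

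Finally, $N$ is a coset of an algebraic subgroup of $T$, and by (5) the map $g$ is a translate of a homomorphism. The bijection $N/(Z\times A)\to T'$ is therefore an isomorphism.

*Proof of (c).* Let the admissible form $a$ represent a tangent vector to $N$. It vanishes on the corners, so it descends to $S/\phi$.

Let $D$ and $\bar D$ be the caps of a tube $E$. The period of $a$ around $\partial D$ is $\pm\,d\log m_E(a)=0$, so $a$ extends to a closed form on $D$. Extend $\tau:\partial\bar D\to\partial D$ by coning to an orientation-reversing map $\bar D\to D$, and use the form $-\tau^*(a|_D)$ on $\bar D$.

The result is an admissible form $a'$ on $S'$, which represents $dg(a)$ by (5). Treat $b$ in the same way. Since $\tau$ reverses orientation, the integrals of $a'\wedge b'$ over $D$ and $\bar D$ cancel. Hence
$$\int_{S'}a'\wedge b'=\int_S a\wedge b,$$
which says that $g^*\omega'=\omega|_N$.

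For the $K_2$ statement, let $G\subset L$ be generated by the classes $\sum_{e\subset E}p_e$ of the tubes. The tangent space of $N$ is $\operatorname{Hom}(L/G,\mathbb C)$. We have therefore shown that $\omega$ and $\omega'$ have the same image in $\Lambda^2(L/G)\otimes\mathbb Q$, where $\omega'$ is mapped by cutting paths. On $N$, the function $x_p$ depends up to sign only on the class of $p$ in $L/G$. These signs, and those in (5), disappear in $K_2\otimes\mathbb Q$. Applying $p\wedge q\mapsto\{x_p,x_q\}$ gives $g^*\hat\omega'=\hat\omega|_N$. ∎

## 4. Flat connections

From now on, the components of $S$ and $S'$ are discs, annuli, tori or spheres. Remove one point from each small disc to obtain $S^*\subset C^*$.

A *framed connection* is a flat $\mathbb P^1$-bundle on $C^*$, with unipotent monodromy at the punctures, together with a flat section $k$ over $S^*$. As in [DV], $\mathcal P$ is the set of isomorphism classes satisfying two conditions:

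- the three values of $k$ at the corners of each face are distinct;
- no small annulus or torus has entirely unipotent monodromy.

Deleting $k$ leaves a flat bundle of affine lines over $S^*$. Let $\ell$ be its bundle of translations. Unipotent affine maps act trivially on translations, so $\ell$ extends over the punctures. If the corners of a face are $s,s_+,s_-$ in cyclic order, put
$$v_s=k_{s_+}-k_{s_-}.$$
This is a nonzero translation of the affine line $\mathbb P^1\setminus\{k_s\}$. A framed connection thus determines a class $x=(\ell,v)$, and the $x_p$ are the generalized cross-ratios of [DV].

**Proposition.**

(i) *This identifies $\mathcal P$ with the open subset of $T$ on which $\ell$ is nontrivial on every annulus and torus.*

(ii) *The Atiyah–Bott form is $\omega$.*

(iii) *The gluing map of [DV] is the restriction of $g$.*

*Proof.* (i) Trivialize the bundle over a band so that $k=\infty$ on $p_e$ and $k=0$ on $\bar p_e$. Let $z_0$ and $z_1$ be the third framing points of the faces where $p_e$ starts and ends. These faces induce opposite orientations on the edge, so the vectors at the ends of $p_e$ are $\pm z_0$ and $\mp z_1$. Hence $x_{p_e}=-z_1/z_0$. For $\bar p_e$ we invert the coordinate and exchange the faces, which gives the same value. So $x\in T$.

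Conversely, fix $x=(\ell,v)$ in the stated open set. Over a face, a flat bundle with three distinct framing points is unique up to unique isomorphism. Across a band, exactly one Möbius transformation matches the two shared framing points and gives $-z_1/z_0=x_e$. So $x$ determines the bundle over the big boundary. Over $\partial S$ this yields an affine bundle, and the vectors $v_s$ identify its linear part with $\ell|_{\partial S}$.

It remains to extend this affine bundle over $S^*$ with linear part $\ell$. Such bundles are torsors under the flat sections of $\ell$. The obstruction to extending lies in $H^2(S^*,\partial S;\ell)$, and extensions are classified by $H^1(S^*,\partial S;\ell)$. Both groups vanish for a punctured disc, which deformation retracts to its boundary. They vanish for an annulus or torus, because a nontrivial rank one local system on a circle or torus has no cohomology. A sphere carries only the trivial framed bundle.

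So the extension exists, is unique, and varies holomorphically with $x$. Its monodromy at a puncture is a translation, hence unipotent.

(ii) The Atiyah–Bott form [AB] is $\int_{C^*}\operatorname{tr}(\alpha\wedge\beta)$, where $\alpha$ and $\beta$ are variations of the connection that vanish near the punctures. It is defined on the dense open set where the conjugacy classes at the punctures are locally constant, and is extended by continuity.

On that set, put a local family of connections in the following gauge. The framing is fixed. The connection is constant over the faces and near the punctures. Over a band $e$, with framing points $\infty$ and $0$, it varies only by $\frac12\operatorname{diag}(1,-1)\log x_e\,du$, where $u\in[0,1]$ is the coordinate along $p_e$.

In this gauge $\alpha\wedge\beta$ vanishes on the faces. It also vanishes on the bands, where both factors are multiples of $du$. Over $S^*$, placing $k$ at $\infty$, we have
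$$\alpha=\begin{pmatrix}a/2&*\\0&-a/2\end{pmatrix},\qquad \beta=\begin{pmatrix}b/2&*\\0&-b/2\end{pmatrix},$$
where $a$ and $b$ are the variations of the connection on $\ell$.

The forms $a$ and $b$ are closed and vanish on the corners. They are admissible because a diagonal matrix acts with opposite weights at $\infty$ and $0$. The vectors $v_s$ are constant, so the periods of $a$ and $b$ are the variations of $\log x_p$. Since $\operatorname{tr}(\alpha\wedge\beta)=\frac12a\wedge b$, the integral is $\omega(a,b)$.

(iii) The gluing map of [DV] is defined in three steps.

First, the bundles over paired faces are identified so that the framings match. Since $\phi$ reverses cyclic order, this identification is (4).

Second, the bundle is extended over the caps, which requires trivial monodromy around each tube. That monodromy fixes two distinct framing points, so it is trivial exactly when $m_E=1$.

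Third, surplus punctures are removed by merging them and by regluing along curves in $S'$ with translations. This changes neither $\ell$ nor $v$. ∎

## 5. The theorem of Dimofte and van der Veen

Let $U'\subset\mathcal P'$ be the open set on which $x'_\gamma\ne1$ for the core $\gamma$ of every annulus of $S$.

**Corollary** ([DV, Theorem 1], with $Z$ of exponent 2). *Gluing of framed connections is defined on $N\cap\mathcal P\cap g^{-1}(\mathcal P')$. It identifies the quotient of this set by $Z\times A$ with $U'$, and it is a holomorphic and $K_2$ symplectic reduction.*

*Proof.* The map $g$ preserves $x_\gamma$ for every loop $\gamma$ in $S$, and the tori of $S$ are tori of $S'$. So the stated domain is $g^{-1}(U')$. Restrict the Theorem to it and apply the Proposition. ∎

By (3) and nondegeneracy, $A$ acts through $G\otimes\mathbb C^*\cong(\mathbb C^*)^{\operatorname{rank}G}$, which is the torus used in [DV].

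**The open conditions.** We have $U'=\mathcal P'$ if every annulus of $S$ becomes essential in an annulus of $S'$, and in particular if $S$ has no annuli. In general $U'$ can be smaller, for example when annuli close up into a torus. The surjectivity asserted in [DV] must then be read either with target $U'$, or with $T$ in place of $\mathcal P$ as the source. The Theorem gives both versions.

**Connected components.** In [DV], $T$ is treated as a single torus, but it can be disconnected. For a tetrahedron, opposite edge coordinates are equal on one component and are negatives of each other on the other. We now show that the reduction also holds component by component.

For each component $c$ of $C$ that contains faces, put $w_c=\prod_{e\subset c}(-x_e)$. The class $\sum_{e\subset c}(p_e+\bar p_e)$ bounds $S\cap c$ relative to $V$, so $w_c=\pm1$.

*These signs distinguish the components of $T$.* It suffices to show that the classes $\sum_{e\subset c}p_e$ generate the torsion of $L$. A torsion class is represented by an integral class $p=\sum q_e(p_e-\bar p_e)$ with $q_e\in\mathbb Q$. In each face the three $q_e$, suitably signed, have integral pairwise sums, since these are the coefficients of $\partial p$. So modulo $\mathbb Z$ they are all $0$ or all $\frac12$.

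We may therefore assume that $q_e=\frac12$ on a union $B$ of big components and $q_e=0$ elsewhere. The circles $B\cap S$ then represent $2(\sum_{e\subset B}p_e-p)$, which is divisible by 2 in $H_1(S)$. Hence they include all or none of the boundary circles of each component of $S$. So $B$ is the big part of a union of components of $C$, and $p=\sum_{e\subset B}p_e$, as required.

Now assume that the gluing connects all components of $C$; otherwise treat the pieces separately. By (5), $\prod w_c=\prod w'_{c'}$ on $N$. The generator of $Z$ for a pair of faces changes $w_c$ once for each of its two faces that lies in $c$. So $Z$ acts transitively on the sign vectors with a given product.

Let $T_w$ be the component with signs $w$, and let $Z_0\subset Z$ be its stabilizer. Part (b) of the Theorem gives
$$(T_w/Z_0)/\!/A\;\cong\bigsqcup_{\prod w'=\prod w}T'_{w'}.$$
In particular, the torus $T'_+$ with all signs $+1$ is an open and closed part of the reduction of the torus $T_+$. It is the whole reduction when at most one component of $C'$ contains faces.

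**Normalization.** Our $\omega$ agrees, up to the sign convention for inverting a bracket, with the form that [DV] write using the double cover $\Sigma$. To see this, put $\pm a/2$ on the two sheets over $S$. Extend constantly along the lifted bands and by zero over the faces. The resulting closed form $\tilde a$ has period $a(p)$ on the odd lift of $p$, and $\int_\Sigma\tilde a\wedge\tilde b=\frac12\int_Sa\wedge b$. The $K_2$ forms then agree as well.

**The Neumann–Zagier case.** Suppose $n$ tetrahedra are glued along all their faces to give a manifold with $\kappa$ torus cusps. With shapes $z=-x_e$ on $T_+$, the equations $m_E=1$ and (5) are Thurston's edge and cusp equations. Each of the four small triangles of a tetrahedron contributes $\frac14\,d\log z\wedge d\log z'$ to $\omega$. So, with compatible orientations, part (c) reads
$$\sum_{i=1}^n\{z_i,z_i'\}=\frac12\sum_{j=1}^{\kappa}\{x_{\mathfrak l_j},x_{\mathfrak m_j}\}\quad\text{on }N\cap T_+,$$
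where $\mathfrak l_j,\mathfrak m_j$ is a homology basis of the $j$-th cusp. Counting dimensions in the reduction gives $2\kappa=2n-2\operatorname{rank}G$. Hence the edge equations have rank $n-\kappa$, as in [NZ].
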